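\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\T}{\vartheta}
\newcommand{\B}{\mathcal B}
\newcommand{\U}{\mathcal U}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\mathbf e}

\begin{document}

\title{Theta functions and continua of Bethe vacua for toric quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the elliptic Bethe equations of a toric quiver with gauge group ${\rm SU}(N)$ at each of its $F$ nodes. They arise in the evaluation of the superconformal index as a sum over vacua, which presupposes that the solutions are isolated.

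We prove that this fails for every toric quiver and every $N\ge3$. For generic parameters the solution set has positive dimension, and its dimension is at least $\sqrt{2FN}-c$, with an explicit constant $c$ depending only on the quiver. For the conifold the dimension is at least $\lfloor 2\sqrt N\rfloor-2$.

The solutions are cut out on the torus by translates of the theta divisor of a covering curve. The curves are obtained by smoothing nodal rational curves, whose admissible nodes are counted by the area of the toric diagram.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\subsection{Bethe equations and toric quivers}

Let $E=\C/\Lambda$, $\Lambda=\Z+\Z\tau$, and let $\T(x)=\T_1(x;\tau)$ be the odd theta function, with simple zeros on $\Lambda$. Consider a quiver with $F$ nodes and a number $\Delta_e\in\C$ on each arrow $e$. To each node $f$ we attach unknowns $u^f_1,\ldots,u^f_N$ and put
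$$
P_f(x)=\prod_{j=1}^N\T(x-u^f_j),\qquad \sum_{j=1}^Nu_j^f=0 .
$$
The \emph{Bethe equations} ask for constants $\kappa_f\in\C^\times$ such that
\begin{equation}\label{BE}
\prod_{e:f\to f'}P_{f'}(x+\Delta_e)=\kappa_f\prod_{e:f'\to f}P_{f'}(x-\Delta_e)
\quad\text{at } x=u^f_1,\ldots,u^f_N
\end{equation}
for all $f$. A solution is \emph{regular} if $u_1^f,\ldots,u_N^f$ are distinct in $E$ for each $f$, and no factor in \eqref{BE} vanishes.

We are concerned with \emph{toric quivers}, the duals of minimal bipartite graphs on a real two-torus. Such a graph has $d\ge3$ zigzag paths, with homology classes $v_1,\ldots,v_d\in\Z^2$. We set
$$
L=\sum_{a=1}^d\Z v_a,\qquad \iota=[\Z^2:L].
$$
Each arrow $e$ crosses two zigzag paths $a(e)$ and $b(e)$. The chemical potentials of the non-anomalous flavor symmetries, mesonic as well as baryonic, are given by
\begin{equation}\label{Delta}
\Delta_e=\varphi_{a(e)}-\varphi_{b(e)},\qquad \varphi\in\C^d
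\end{equation}
(cf.~\cite{BZ}). Denote by $\B_N=\B_N(\tau,\varphi)\subset({\rm Sym}^NE)^F$ the set of regular solutions of \eqref{BE} with these $\Delta_e$. It is a quasi-projective variety.

The Bethe Ansatz formula of Closset--Kim--Willett \cite{CKW} and Benini--Milan \cite{BM} writes the superconformal index of the gauge theory as a sum over solutions of \eqref{BE}, weighted by an inverse Jacobian. For toric quivers it underlies the computations of black hole entropy in \cite{GP,LNS,BCSZZ}. The formula takes this shape only if the solutions are isolated, so one needs to know whether $\B_N$ is finite.

\subsection{Known results}

For all $N$ there are solutions supported on finite subgroups of $E$. They were found by Hosseini--Nedelin--Zaffaroni \cite{HNZ} and Hong--Liu \cite{HL}, and they are the solutions used in \cite{GP,LNS,BCSZZ}.

The case $F=1$ is $\mathcal N=4$ super Yang--Mills theory. Here $\B_2$ is finite, while $\B_3$ contains a curve \cite{BR,GHLP}. On the basis of asymptotic and numerical evidence, Arabi Ardehali, Hong and Liu \cite{AHL} conjectured that for this quiver there are $\ell$-dimensional continua of solutions as soon as $N\ge\frac12(\ell+1)(\ell+2)$.

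For quivers with several nodes there are more equations and in general more parameters, and one might hope that generic baryonic chemical potentials remove the continua. I am not aware of any previous result which decides this for general $N$.

\subsection{Results for general quivers}

We say that a statement holds for \emph{generic} $(\tau,\varphi)$ if it holds on a non-empty Zariski open subset of the moduli space of elliptic curves $E$ with a point $\varphi\in E^d$.

\begin{theorem}\label{t:main}
Fix a toric quiver and $N\ge1$. For generic $(\tau,\varphi)$ the following hold.
\begin{itemize}
\item[(1)] We have
$$
\dim\B_N\ \ge\ \sqrt{2FN}-\tfrac32F-\iota(d-2).
$$
\item[(2)] If $\ell\ge0$ and $N\ge\frac12(\ell+1)(\ell+2)$, then $\dim\B_N\ge\ell$. In particular $\B_N$ is infinite for every $N\ge3$.
\item[(3)] Let $\iota=1$ and $\ell\ge0$. Then $\dim\B_N\ge\ell$ if
$$
N\ge\sum_{k=1}^{\ell+1}\Big\lceil\frac kF\Big\rceil,
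$$
except possibly for $d-3$ values of $N$ depending on $\ell$.
\end{itemize}
\end{theorem}

By (2), the threshold predicted in \cite{AHL} for one node is sufficient for every toric quiver. By (1), quivers with $F\ge2$ have much larger continua than this threshold would suggest. For the conifold (the Klebanov--Witten theory, $F=2$) the possible exceptions in (3) can be located, which gives a closed formula.

\begin{theorem}\label{t:conifold}
For the conifold quiver, every $N\ge1$ and generic $(\tau,\varphi)$,
$$
\dim\B_N\ge\lfloor2\sqrt N\rfloor-2 .
$$
\end{theorem}

These are lower bounds. We do not prove that they are sharp (see Question \ref{q:upper}).

The idea of the proof is as follows. Suppose that $E$ maps to the Jacobian of a curve $C$ of genus $g$, which carries one marked point for each zigzag path. Under suitable period conditions we take the $P_f$'s to be restrictions to $E$ of translates of Riemann's theta function. Then \eqref{BE} follows from Fay's identity, and moving $E$ inside the Jacobian gives $g-1$ parameters. The main task is to find such curves, of large genus, over an open set of $(\tau,\varphi)$. As $\tau\to i\infty$ the period conditions decouple into one pair of polynomial equations for each node of a rational curve. Each pair has a level $m\ge1$, and a node of level $m$ contributes a multiple of $m$ to $N$. Bernstein's theorem provides $F$ admissible nodes on every level, which accounts for the term $\sqrt{2FN}$.

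Several ingredients are borrowed. The labelling of the nodes of a toric quiver by translates of a theta function is due to Fock \cite{Fock}. The study of solutions of soliton equations through elliptic curves in Jacobians goes back to \cite{AMM,Kr80,TV}. The relation between elliptic Bethe equations and zeros of tau functions is in \cite{KLWZ}, and the case of three factors of Lemma \ref{l:fay} is the identity in Krichever's characterization of Jacobians \cite{Kr10}.

\subsection{Structure of the paper}

In \S\ref{s:quiver} we recall the combinatorics of toric quivers. In \S\ref{s:theta} we produce solutions of \eqref{BE} from curves. The limiting polynomial system is studied in \S\ref{s:soliton}, and its solutions are deformed to smooth curves in \S\ref{s:smooth}. Theorems \ref{t:main} and \ref{t:conifold} are proved in \S\ref{s:proof}.

\section{Zigzag paths and the Bethe variety}\label{s:quiver}

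\subsection{The discrete Abel map}

Let $\e_1,\ldots,\e_d$ be the standard basis of $\Z^d$, let $\one=\sum\e_a$, and define
$$
V:\C^d\to\C^2,\qquad V(\alpha)=\sum_{a=1}^d\alpha_av_a .
$$
Thus $L=V(\Z^d)$. We lift the quiver to the universal cover of the real torus, on which $\Z^2$ acts. Only the following standard properties of toric quivers will be used \cite{HV,GK,Fock}.

\begin{itemize}
\item[(T1)] The vectors $v_a$ are primitive and $V(\one)=0$. Arranged by slope, they form the boundary of a convex lattice polygon of area $F/2$, the toric diagram.

\item[(T2)] There is a map $D$ from the lifted nodes to the vectors in $\Z^d$ with coordinate sum zero, the \emph{discrete Abel map}, such that
$$
\big(D(f+\gamma)-D(f)\big)\cdot\alpha=\det\big(\gamma,V(\alpha)\big),\qquad \gamma\in\Z^2,\ \alpha\in\C^d .
$$
For an arrow $e:f\to f'$ we have $D(f')-D(f)=\e_{a(e)}-\e_{b(e)}$, with $a(e)\ne b(e)$.

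\item[(T3)] At a lifted node $f$ there are as many outgoing arrows $f\to f_i'$ as incoming arrows $f_i''\to f$. They can be indexed by $i\in\Z/s$, for some $s$, in such a way that
$$
D(f_i')-D(f)=\e_{a_i}-\e_{b_i},\qquad D(f_i'')-D(f)=\e_{a_{i+1}}-\e_{b_i}.
$$
\end{itemize}

Here $D$ counts, with signs, the zigzag paths crossed on the way from a fixed node. In (T3), the node $f$ is a $2s$-gonal face of the bipartite graph, and $a_1,b_1,a_2,b_2,\ldots$ are the zigzag paths which cut its successive corners.

\begin{example}\label{ex:quivers}
For $\mathcal N=4$ Yang--Mills theory, $d=3$ and the $v_a$'s are $(1,0)$, $(0,1)$, $(-1,-1)$. There is one node with three loops, whose $\Delta_e$'s are $\varphi_1-\varphi_2$, $\varphi_2-\varphi_3$ and $\varphi_3-\varphi_1$.

For the conifold, $d=4$, $F=2$, $\iota=1$, and
$$
v_1=-v_3=(1,0),\qquad v_2=-v_4=(0,1).
$$
The two arrows from the first node to the second carry $\varphi_1-\varphi_2$ and $\varphi_3-\varphi_4$. The two arrows in the opposite direction carry $\varphi_2-\varphi_3$ and $\varphi_4-\varphi_1$.
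\end{example}

\subsection{Reduction to an open set of parameters}

\begin{lemma}\label{l:open}
If $\dim\B_N(\tau,\varphi)\ge\ell$ for all $(\tau,\varphi)$ in a non-empty open subset of $\mathbb H\times\C^d/\C\one$, then the same holds for generic $(\tau,\varphi)$.
\end{lemma}

\begin{proof}
By (T3), the two products in \eqref{BE} have the same number of theta factors, and
$$
\sum_{e:f\to f'}\Delta_e=-\sum_{e:f'\to f}\Delta_e .
$$
Hence their quotient is an elliptic function of $x$. Its divisor depends algebraically on $E$, on $\varphi\in E^d$ and on the points $u_j^{f'}\in E$. Equation \eqref{BE} says that this function takes the same value at $u_1^f,\ldots,u_N^f$. So the $\B_N$'s are the fibers of a morphism of algebraic varieties, whose target is the irreducible variety of Weierstrass cubics $E$ with a point of $E^d$. The locus where the fiber has dimension $\ge\ell$ is constructible. By assumption it has non-empty interior in the classical topology, so it contains a non-empty Zariski open set.
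\end{proof}

\section{Solutions via theta functions}\label{s:theta}

\subsection{An identity on the theta divisor}

Let $C$ be a compact Riemann surface of genus $g\ge1$ with a canonical homology basis, normalized differentials $\omega_1,\ldots,\omega_g$ and period matrix $B$. Let
$$
\theta(z)=\sum_{\nu\in\Z^g}\exp(\pi i\,\nu\cdot B\nu+2\pi i\,\nu\cdot z),
$$
and let $\Theta$ be its divisor in $J=\C^g/(\Z^g+B\Z^g)$. Recall that $\Theta$ is reduced and irreducible, and that it is not invariant under any non-zero translation. For points $x,y$ of the universal cover $\tilde C$ we write $x-y$ for $\int_y^x\omega\in\C^g$. We denote the prime form by $\mathcal E(x,y)$. It vanishes exactly when $x$ and $y$ have the same image in $C$, and then to first order.

\begin{lemma}\label{l:fay}
Let $x_i,y_i\in\tilde C$, $i\in\Z/s$. If $\theta(z)=0$, then
$$
\prod_i\theta(z+x_i-y_i)\,\mathcal E(x_{i+1},y_i)=\prod_i\theta(z+x_{i+1}-y_i)\,\mathcal E(x_i,y_i).
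$$
\end{lemma}

\begin{proof}
Since $\theta(z)=0$, the kernel $K(x,y)=\theta(z+x-y)/\mathcal E(x,y)$ is holomorphic on $\tilde C\times\tilde C$. Fay's trisecant identity \cite[Ch.~II]{Fay} reads
$$
\det\begin{pmatrix}K(x,y)&K(x,y')\\K(x',y)&K(x',y')\end{pmatrix}
=\frac{\theta(z)\,\theta(z+x+x'-y-y')\,\mathcal E(x,x')\,\mathcal E(y',y)}{\mathcal E(x,y)\,\mathcal E(x,y')\,\mathcal E(x',y)\,\mathcal E(x',y')}.
$$
The right hand side is zero. Hence $K(x,y)$ is the product of a function of $x$ and a function of $y$, and so $\prod K(x_i,y_i)=\prod K(x_{i+1},y_i)$.
\end{proof}

\subsection{Spectral data}

Let $A_1,\ldots,A_d\in C$ be distinct points. An \emph{Abel matrix} for them is a $g\times d$ matrix $\alpha=(\alpha_{ka})$ such that
$$
\alpha_{ka}-\alpha_{kb}=\int_{\tilde A_b}^{\tilde A_a}\omega_k
$$
for some lifts $\tilde A_a\in\tilde C$. Its rows are denoted by $\alpha_k\in\C^d$.

\begin{definition}\label{d:spectral}
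A spectral datum of degree $N$ over $(\tau,\varphi)$ consists of $C$, the points $A_a$, an Abel matrix $\alpha$ and vectors $m,n\in\Z_{>0}^g$ with $m\cdot n=N$, such that
\begin{equation}\label{e:period}
Bn=\tau m,
\end{equation}
and such that the vectors $W_k:=\alpha_k-m_k\varphi$ satisfy
\begin{equation}\label{e:W}
V(W_k)\in\Z^2\quad(1\le k\le g),\qquad \sum_{k=1}^gn_kW_k\in\Z^d .
\end{equation}
It is called effective if, for $Z$ near some point of $\C^g$, the function $x\mapsto\theta(Z+xm)$ has simple zeros $x_1(Z),\ldots,x_g(Z)$ which form a system of local coordinates in $Z$.
\end{definition}

\begin{proposition}\label{p:solutions}
If there is an effective spectral datum of genus $g$ and degree $N$ over $(\tau,\varphi)$, then $\dim\B_N(\tau,\varphi)\ge g-1$.
\end{proposition}

\begin{proof}
Let $W$ be the matrix with rows $W_k$. For $Z\in\C^g$ with $n\cdot Z=0$ and a lifted node $f$, put
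\begin{equation}\label{e:Q}
Q_f(x)=\theta\big(Z+xm+WD(f)\big).
\end{equation}
By (T2) and the first condition in \eqref{e:W}, the vector $WD(f)$ changes by an integral vector when $f$ is replaced by $f+\gamma$. So $Q_f$ depends only on the underlying node of the quiver.

Clearly $Q_f(x+1)=Q_f(x)$. The second condition in \eqref{e:W} gives $n\cdot WD(f)\in\Z$. Together with \eqref{e:period} this yields
$$
Q_f(x+\tau)=e^{-\pi iN\tau-2\pi iNx}\,Q_f(x).
$$
These are the multipliers of $\T_3(x;\tau)^N$. Let $x_0=(1+\tau)/2$, so that $\T_3(x+x_0)$ is a constant multiple of $e^{-\pi ix}\T(x)$. If $Q_f\not\equiv0$, Abel's theorem for the elliptic function $Q_f/\T_3^N$ gives
\begin{equation}\label{e:QP}
Q_f(x+x_0)=c_f\,e^{-\pi iNx}\prod_{j=1}^N\T(x-u_j^f),\qquad \sum_ju_j^f=0,\quad c_f\ne0 .
\end{equation}

We check that the $u_j^f$'s satisfy \eqref{BE}. Let $x$ be a zero of $Q_f$ and put $z=Z+xm+WD(f)$, so that $\theta(z)=0$. In the notation of (T3), the arrow $e:f\to f_i'$ has $\Delta_e=\varphi_{a_i}-\varphi_{b_i}$. Since $\alpha_k=W_k+m_k\varphi$, we get
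\begin{equation}\label{e:out}
Q_{f_i'}(x+\Delta_e)=\theta(z+\tilde A_{a_i}-\tilde A_{b_i}).
\end{equation}
In the same way, for the arrow $e:f_i''\to f$,
\begin{equation}\label{e:in}
Q_{f_i''}(x-\Delta_e)=\theta(z+\tilde A_{a_{i+1}}-\tilde A_{b_i}).
\end{equation}
By Lemma \ref{l:fay}, the product of the terms \eqref{e:out} equals the product of the terms \eqref{e:in} times
$$
\prod_i\frac{\mathcal E(\tilde A_{a_i},\tilde A_{b_i})}{\mathcal E(\tilde A_{a_{i+1}},\tilde A_{b_i})}.
$$
This number is independent of the zero $x$. It is finite and non-zero because $a_i\ne b_i\ne a_{i+1}$. Now substitute \eqref{e:QP}. The factor $e^{-\pi iNx}$ occurs $s$ times on each side, and we obtain \eqref{BE}.

Next we show that the solution is regular for general $Z$. By \eqref{e:period}, $j(x)=xm$ defines a homomorphism $j:E\to J$. Apply generic smoothness to the map
$$
\Theta\times E\to J,\qquad (z,x)\mapsto z-j(x),
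$$
between varieties of dimension $g$. It shows that a general translate of $j$ meets $\Theta$ transversally and at smooth points. For $a\ne b$, the class of $A_a-A_b$ is non-zero in $J$. Hence $\Theta\cap(\Theta-A_a+A_b)$ has dimension at most $g-2$, and a general translate of $j(E)$ misses it. Thus for $Z$ outside a proper closed subset of $J$, all $Q_f$ have simple zeros and none of the terms \eqref{e:out}, \eqref{e:in} vanishes. This subset can be taken invariant under $j(E)$. Since $m\cdot n\ne0$, it meets the hyperplane $n\cdot Z=0$ in a nowhere dense set.

Finally, translating $Z$ along $m$ only translates the zeros of $\theta(Z+xm)$. So effectiveness gives an open subset of the hyperplane $n\cdot Z=0$ on which $g$ of the zeros of $Q_f$ define an immersion. There the map $Z\mapsto(u_j^f)$ has discrete fibers, and its image has dimension $g-1$.
\end{proof}

\section{The polynomial system at the cusp}\label{s:soliton}

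\subsection{Solitons}

Let $\U=M_{0,d}\times\C^2$, a manifold of dimension $d-1$. We write its points as $(A,\delta)$, where $A=(A_1,\ldots,A_d)$ are distinct points of $\PP^1$. Locally we represent $A$ by points of $\C$, three of which are kept fixed. By (T1) the map
$$
\rho(z)=\prod_{a=1}^d(z-A_a)^{v_a}\in(\C^\times)^2
$$
is regular on $\PP^1\setminus A$.

\begin{definition}
A soliton of level $m\in\Z_{>0}$ at $(A,\delta)$ is a pair of distinct points $p,q\in\PP^1\setminus A$, called its ends, such that
\begin{equation}\label{e:soliton}
\rho(p)/\rho(q)=\exp(2\pi i\,m\delta).
\end{equation}
It is non-degenerate if the left hand side is locally biholomorphic in $(p,q)$ at this pair.
\end{definition}

Let $w$ be a function of degree one on $\PP^1$ with zero $p$ and pole $q$. A \emph{phase} of the soliton is a vector $\alpha\in\C^d$ with $e^{2\pi i\alpha_a}=w(A_a)$ for all $a$. It is determined modulo $\C\one+\Z^d$. Equation \eqref{e:soliton} is equivalent to
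\begin{equation}\label{e:class}
V(\alpha)=m\delta+c,\qquad c\in\Z^2 .
\end{equation}
The image of $c$ in $\Z^2/L$ is the \emph{class} of the soliton. A non-degenerate soliton and its phase extend holomorphically to nearby points of $\U$, with $c$ constant.

\begin{lemma}[Counting solitons]\label{l:count}
Let $r\ge1$. At a general point of $\U$ there are $F$ non-degenerate solitons on each of the levels $1,\ldots,r$, and their $2Fr$ ends are all distinct.
\end{lemma}

\begin{proof}
We first show that $\rho$ is birational onto its image $\Gamma$ for general $A$. Otherwise $\rho$ factors through a map $h:\PP^1\to\PP^1$ of degree $k\ge2$. The set $A$ is then a union of fibers of $h$. There are at least three of these fibers, as the $v_a$'s point in at least three directions. Each has $k$ points, as the $v_a$'s are primitive. So the monic polynomials of three disjoint $k$-element subsets of $A$ are linearly dependent, which is a non-trivial condition on $A$.

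Fix such a general $A$. The order of $\rho$ at $A_a$ is $v_a$. Hence the Newton polygon of $\Gamma$ has the $v_a$'s as its primitive inner normals, each side being counted with its lattice length. By (T1) it is the toric diagram turned by a right angle, and it has area $F/2$.

For general $T\in(\C^\times)^2$, the equations of $\Gamma$ and $T\Gamma$, restricted to any side of this polygon, have no common root in $(\C^\times)^2$. By Bernstein's theorem \cite{Ber}, $\Gamma\cap T\Gamma$ then consists of $F$ points counted with multiplicity. A general $T$ is also a regular value of $(p,q)\mapsto\rho(p)/\rho(q)$, and on its fiber $\rho(p)$ and $\rho(q)$ are smooth points of $\Gamma$. So for general $\delta$ there are exactly $F$ solitons on each level $m\le r$, all non-degenerate.

Suppose that two different solitons $(p,q)$ and $(p',q')$, of levels $m$ and $m'$, have a common end for all $\delta$ in some ball. By non-degeneracy we may use $(p,q)$ instead of $\delta$ as local coordinates. Let $y$ be the remaining end of $(p',q')$. Eliminating $\delta$ from the two equations \eqref{e:soliton} gives
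$$
\log\rho(y)=(1-t)\log\rho(p)+t\log\rho(q)+{\rm const},
$$
where $t=\pm m'/m$ if the common end is $p$, and $t=1\pm m'/m$ if it is $q$. As a function of $(p,q)$ the left hand side has rank at most one. The right hand side has rank two unless $t\in\{0,1\}$. This leaves only the case $m=m'$ with $p=p'$ or $q=q'$. But then $\rho(p)=\rho(p')$ and $\rho(q)=\rho(q')$. These are smooth points of $\Gamma$, so the two solitons coincide, a contradiction.
\end{proof}

\subsection{Variation of the phases}

\begin{lemma}\label{l:phase}
The phase of a non-degenerate soliton, as a germ of a map $\alpha:\U\to\C^d/\C\one$, is biholomorphic.
\end{lemma}

\begin{proof}
The numbers $e^{2\pi i\alpha_a}$ are the images of the $A_a$'s under a M\"obius transformation, so they determine $A\in M_{0,d}$. Equation \eqref{e:class} determines $\delta$. Thus $\alpha$ has a holomorphic left inverse, and both spaces have dimension $d-1$.
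\end{proof}

By \eqref{e:class}, the derivative of $\alpha$ at fixed $\delta$ is therefore an isomorphism
$$
H:T_AM_{0,d}\to\ker V/\C\one
$$
between spaces of dimension $d-3$. For a list of non-degenerate solitons at $(A,\delta)$, with levels $m_k$, phases $\alpha_k$ and derivatives $H_k$, we define
\begin{equation}\label{e:R}
R(n)=\det\Big(\sum_kn_kH_k\Big)
\end{equation}
with respect to fixed bases ($R=1$ if $d=3$). This is a homogeneous polynomial of degree $d-3$, in which each $n_k^{d-3}$ has a non-zero coefficient. Since $V(\sum n_k\alpha_k)=(m\cdot n)\delta+{\rm const}$, we have for $m\cdot n\ne0$:
\begin{equation}\label{e:equiv}
R(n)\ne0\iff\sum_kn_k\alpha_k:\U\to\C^d/\C\one\ \text{ is locally biholomorphic.}
\end{equation}

\begin{definition}
An admissible system of genus $g$ and degree $N$ consists of $g$ non-degenerate solitons at a point of $\U$, with $2g$ distinct ends, and of weights $n_1,\ldots,n_g\in\Z_{>0}$, such that
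$$
\sum_kn_km_k=N,\qquad \sum_kn_kc_k\in L,\qquad R(n)\ne0 .
$$
\end{definition}

For small $\delta$ there is one soliton on each level for which the last two conditions are automatic.

\begin{lemma}[Short solitons]\label{l:short}
If $g\ge1$ and $N\ge\frac12g(g+1)$, then there is an admissible system of genus $g$ and degree $N$.
\end{lemma}

\begin{proof}
We use the levels $m=1,\ldots,g$, with weights $n_m=1$ for $m\ge2$ and $n_1=N+1-\frac12g(g+1)$. For $(p,q)=(b+h,b-h)$ with $h$ small, take
$$
\alpha_a=\frac1{2\pi i}\log\frac{A_a-b-h}{A_a-b+h}=h\,\beta_a(b,h),\qquad \beta_a(b,0)=\frac1{\pi i\,(b-A_a)} .
$$
The function $\beta$ is holomorphic and even in $h$. The residues of $V(\beta(b,0))$ span $\C^2$, so the direction of this vector is not constant in $b$. Choose $A^0$ and $b^0$ at which it is linearly independent of its $b$-derivative, and let $\delta^0$ be its value there.

Put $\delta=\epsilon\delta'$ and $h=m\epsilon\eta$. The equation $V(\alpha)=m\delta$ becomes
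$$
\eta\,V\big(\beta(b,m\epsilon\eta)\big)=\delta' .
$$
At $\epsilon=0$ it does not depend on $m$, and over $(A^0,\delta^0)$ it has the non-degenerate solution $(b,\eta)=(b^0,1)$. By the implicit function theorem it has solutions
$$
(b_m,\eta_m)=\big(b_*(A,\delta'),\eta_*(A,\delta')\big)+O(\epsilon^2)
$$
for $(A,\delta')$ near $(A^0,\delta^0)$. For small $\epsilon\ne0$ these are non-degenerate solitons with $c=0$. Their ends $b_*\pm m\epsilon\eta_*+O(\epsilon^2)$ are distinct.

As $\epsilon\to0$, the map $(N\epsilon)^{-1}\sum n_m\alpha_m$ converges uniformly in $(A,\delta')$ to $\alpha_*=\eta_*\beta(b_*,0)$. The entries of $\alpha_*$ are M\"obius images of the $A_a$'s, and $V(\alpha_*)=\delta'$. As in Lemma \ref{l:phase}, $\alpha_*$ is locally biholomorphic. Hence $R(n)\ne0$ for small $\epsilon$, by \eqref{e:equiv}.
\end{proof}

\section{From solitons to smooth curves}\label{s:smooth}

\subsection{Periods near a nodal rational curve}

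We recall the classical description of periods in the Schottky uniformization (see \cite[Ch.~5]{BBEIM}, and also \cite[Ch.~III]{Fay}). Let $A_a$, $p_k$, $q_k$ ($1\le k\le g$) vary near $d+2g$ distinct points of $\PP^1$. The Schottky group whose generators have fixed points $p_k,q_k$ and small multipliers $s_k\ne0$ uniformizes a smooth curve of genus $g$, with distinct marked points $A_a$. The following functions of $(A,p,q,s)$ extend holomorphically to a neighborhood of $s=0$:
\begin{itemize}
\item[(S1)] the periods $B_{kl}$ for $k\ne l$;
\item[(S2)] the functions $t_k=e^{2\pi iB_{kk}}$, where $t_k/s_k$ is a unit;
\item[(S3)] the rows $\alpha_k$ of an Abel matrix. At $s=0$ we have $e^{2\pi i\alpha_{ka}}=w_k(A_a)$, where $w_k$ has degree one, zero $p_k$ and pole $q_k$.
\end{itemize}
By (S2) we may use $t=(t_k)$ in place of $s$. All branches of the logarithms are allowed. Indeed, adding a symmetric integral matrix to $B$ is a change of $b$-cycles, and adding an integral matrix to $\alpha$ is a change of the lifts $\tilde A_a$.

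\subsection{Smoothing an admissible system}

\begin{proposition}\label{p:smooth}
If there is an admissible system of genus $g$ and degree $N$, then $\dim\B_N\ge g-1$ for generic $(\tau,\varphi)$.
\end{proposition}

\begin{proof}
By Lemma \ref{l:open} and Proposition \ref{p:solutions}, it suffices to construct effective spectral data of genus $g$ and degree $N$ over an open set of $(\tau,\varphi)$.

Introduce small parameters $\epsilon_k$ and unknowns $\sigma_k$, and put $t_k=\epsilon_ke^{2\pi i\sigma_k}$. Consider the $3g$ holomorphic equations
\begin{equation}\label{e:system}
\begin{split}
V\big(\alpha_k(A,p,q,t)\big)&=m_k\delta+c_k,\\
n_k\sigma_k+\sum_{l\ne k}n_lB_{kl}(p,q,t)&=0
\end{split}
\end{equation}
in the $3g$ unknowns $(p,q,\sigma)$. At $\epsilon=0$, by (S3), the first line is the equation \eqref{e:class} of the $k$-th soliton, and it involves only the unknowns $p_k,q_k$. The second line then determines $\sigma_k$. The Jacobian matrix is block triangular, and it is invertible because the solitons are non-degenerate and $n_k\ne0$. So \eqref{e:system} has a solution which is holomorphic in $(A,\delta,\epsilon)$ near the given point of $\U$ and $\epsilon=0$.

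Now let ${\rm Im}\,\tau$ be large and set
$$
\epsilon_k=\exp(2\pi i\,m_k\tau/n_k),\qquad B_{kk}=m_k\tau/n_k+\sigma_k .
$$
The curve is smooth, and the second line of \eqref{e:system} says that $Bn=\tau m$. By admissibility there is a $\xi\in\Z^d$ with $V(\xi)=\sum n_kc_k$. Define
$$
\varphi=\frac1N\Big(\sum_kn_k\alpha_k-\xi\Big).
$$
Then $V(\varphi)=\delta$. Hence $W_k=\alpha_k-m_k\varphi$ satisfies $V(W_k)=c_k$ and $\sum n_kW_k=\xi$. We have obtained a spectral datum over $(\tau,\varphi)$.

By \eqref{e:equiv}, the map $(A,\delta)\mapsto\varphi\in\C^d/\C\one$ is locally biholomorphic at $\epsilon=0$, hence also for small $\epsilon$. So the pairs $(\tau,\varphi)$ obtained in this way fill an open set.

It remains to prove effectiveness. Put $Z_k=z_k-\frac12B_{kk}$, $y_k=e^{2\pi iz_k}$ and $X=e^{2\pi ix}$. Then
$$
\theta(Z+xm)=\sum_{\nu\in\Z^g}\ \prod_kt_k^{\nu_k(\nu_k-1)/2}\ \prod_{k<l}e^{2\pi iB_{kl}\nu_k\nu_l}\ \prod_k(y_kX^{m_k})^{\nu_k}.
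$$
As ${\rm Im}\,\tau\to\infty$, the $t_k$'s tend to zero and the $B_{kl}$'s with $k\ne l$ converge. So the series converges, locally uniformly in $(A,\delta,y,X)$, to
$$
S(X;y)=\sum_{I\subset\{1,\ldots,g\}}\gamma_I\prod_{k\in I}y_kX^{m_k},\qquad \gamma_I\ne0 .
$$
Having $g$ simple zeros which serve as local coordinates is an open condition under such convergence. It is therefore enough to verify it for $S$ at the given point of $\U$ and at one point $y\in(\C^\times)^g$.

Put $y_l=\eta_l\lambda^{lm_l}$ with $\lambda$ small. Fix $k$ and put $X=\lambda^{-k}X'$. As $\lambda\to0$, the term $y_lX^{m_l}$ tends to infinity for $l<k$ and to zero for $l>k$. Hence
$$
\frac{S(X;y)}{\prod_{l<k}y_lX^{m_l}}\longrightarrow\gamma_{\{1,\ldots,k-1\}}+\gamma_{\{1,\ldots,k\}}\,\eta_kX'^{\,m_k}
$$
locally uniformly in $(\eta,X')\in(\C^\times)^{g+1}$. So for small $\lambda$ the polynomial $S$ has a simple zero $X_k\ne0$, and
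$$
\frac{\partial\log X_k}{\partial\log y_l}\longrightarrow
\begin{cases}-1/m_k,&l=k,\\ 0,&l\ne k.\end{cases}
$$
Thus $X_1,\ldots,X_g$ are local coordinates in $y$, as required.
\end{proof}

\section{Dimensions of the continua}\label{s:proof}

\subsection{Proof of Theorem \ref{t:main}}

By Proposition \ref{p:smooth} we only have to find admissible systems. Part (2) follows from Lemma \ref{l:short} with $g=\ell+1$.

For (3), let $g=\ell+1$. Use Lemma \ref{l:count} to choose solitons of levels $m_k=\lceil k/F\rceil$, $1\le k\le g$. Put $n_k=1$ for $k\ge2$ and $n_1=N+1-\sum m_k\ge1$. Since $L=\Z^2$, the only condition left is $R(n_1,1,\ldots,1)\ne0$. This is a non-zero polynomial of degree $d-3$ in $n_1$, so at most $d-3$ values of $N$ are excluded.

For (1), put
$$
r=\Big\lfloor\sqrt{2N/F}-\frac12-\frac{\iota(d-3)}F\Big\rfloor .
$$
Then $Fr-\iota>\sqrt{2FN}-\frac32F-\iota(d-2)$, so it suffices to prove $\dim\B_N\ge Fr-\iota$. Since $\B_N$ is non-empty by (2), we may assume that $r\ge1$. Completing the square shows that
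\begin{equation}\label{e:budget}
\tfrac12Fr(r+1)+\iota(d-3)r\le N .
\end{equation}
Take the $Fr$ solitons of Lemma \ref{l:count}, numbered so that $m_1=1$. Adding an integral vector to $\delta$ does not change \eqref{e:soliton}, so we may assume that $c_1=0$. We choose the weights in two steps.

First we deal with the classes. Among any $\iota$ elements of the group $\Z^2/L$, of order $\iota$, there is a non-empty subfamily with sum zero. Let $I\subset\{2,\ldots,Fr\}$ be maximal with $\sum_{k\in I}c_k\in L$. Then $I$ omits at most $\iota-1$ indices. For $k\ge2$ let $n_k^0=1$ if $k\in I$, and $n_k^0=0$ otherwise.

Next we deal with $R$. For $\nu=(\nu_2,\ldots,\nu_{Fr})$ put
$$
n_k=n_k^0+\iota\nu_k\quad(k\ge2),\qquad n_1=N-\sum_{k\ge2}m_kn_k .
$$
The polynomial $R$ is homogeneous and non-zero, so it does not vanish identically on the affine hyperplane $m\cdot n=N$. Hence $R(n)$ is a non-zero polynomial in $\nu$ of degree at most $d-3$. By Newton's interpolation formula, such a polynomial is determined by its values on the set
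$$
\big\{\nu\in\Z_{\ge0}^{Fr-1}\ :\ \textstyle\sum\nu_k\le d-3\big\}.
$$
So $R(n)\ne0$ for some $\nu$ in this set. For this $\nu$ we have $\sum n_kc_k\in L$, and \eqref{e:budget} gives
$$
n_1\ge N-\big(\tfrac12Fr(r+1)-1\big)-\iota(d-3)r\ge1 .
$$
Discard the solitons with $n_k=0$. What remains is an admissible system of degree $N$ and genus at least $Fr-\iota+1$. This proves the theorem. \qed

\subsection{The conifold}

Here $d=4$, so the $H_k$'s are non-zero numbers and $R(n)=\sum n_kH_k$.

\begin{lemma}\label{l:opposite}
At a general point of $\U$, the two solitons of the same level have opposite values of $H$.
\end{lemma}

\begin{proof}
Phases do not depend on the coordinate on $\PP^1$. So we may take $A=(0,1,\infty,a)$ and $w=(z-p)/(z-q)$. With the $v_a$'s of Example \ref{ex:quivers} and $(T_1,T_2)=\exp(2\pi i\,m\delta)$, equation \eqref{e:class} says that $w(0)/w(\infty)=T_1$ and $w(1)/w(a)=T_2$. That is,
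$$
p=T_1q,\qquad \Phi(q):=(1-T_1q)(a-q)-T_2(1-q)(a-T_1q)=0 .
$$
The function $\alpha_2-\alpha_3$ is a coordinate on the line $\ker V/\C\one$, and $e^{2\pi i(\alpha_2-\alpha_3)}=(1-p)/(1-q)$. For the two roots $q_\pm$ of $\Phi$ we compute
$$
\prod_\pm\frac{1-T_1q_\pm}{1-q_\pm}=\frac{T_1^2\,\Phi(1/T_1)}{\Phi(1)}=\frac{T_1T_2(1-T_1)(a-1)}{(1-T_1)(a-1)}=T_1T_2 .
$$
This does not depend on $a$. Taking the logarithmic derivative in $a$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:conifold}]
Let $g=\lfloor2\sqrt N\rfloor-1\ge1$, so that $4N\ge(g+1)^2$. Choose solitons of levels $m_k=\lceil k/2\rceil$, $1\le k\le g$, by Lemma \ref{l:count}. Then $\sum m_k=\lfloor(g+1)^2/4\rfloor$. Put $n_k=1$ for $k\ge2$ and $n_1=N+1-\sum m_k\ge1$. Since $\iota=1$, we only need $R(n)\ne0$. This is clear for $g=1$.

If $g$ is even, then $(g+1)^2/4$ is not an integer, so $n_1\ge2$. By Lemma \ref{l:opposite}, $R(n)=(n_1-1)H_1\ne0$.

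If $g\ge3$ is odd, then $R(n)=(n_1-1)H_1+H_g$. There are two choices for the last soliton, and they give opposite non-zero values of $H_g$. For at least one of them $R(n)\ne0$.

In all cases Proposition \ref{p:smooth} gives $\dim\B_N\ge g-1$.
\end{proof}

\subsection{Towards an upper bound}

By Lemma \ref{l:count}, at most $F$ solitons of each level are available. So the leading term $\sqrt{2FN}$ is the best that smoothing of admissible systems can give. We have not shown that every solution of \eqref{BE} comes from a curve, nor that every spectral datum degenerates as in \S\ref{s:smooth}.

\begin{question}\label{q:upper}
Is $\dim\B_N=\sqrt{2FN}+O(1)$ for generic $(\tau,\varphi)$? Does equality hold in Theorem \ref{t:conifold}?
\end{question}

\end{document}
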